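\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\x}{\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Self-intersection numbers on closed surfaces]{The Exact Mean, Variance and Large Deviations of Self-Intersection Numbers on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose a free homotopy class of loops on a closed orientable surface of genus $g\ge2$ at random among those of word length $n$, for a presentation coming from a $4g$-gon. Wroten proved that its self-intersection number is asymptotically Gaussian, with undetermined constants. We compute both constants, prove that the Gaussian rate of decay holds for all deviations between the scales $n^{3/2}$ and $n^2$, and compute the exponential growth rate of the number of classes with about $xn^2$ self-intersections over the whole range of $x$. All the answers depend only on the genus. There is exactly one phase transition, which we locate. The method is to show that the extremal geodesic currents satisfy Liouville's equation on each tile of the universal cover, and then to solve the conditions for matching the tiles along sides and around a vertex.
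\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a paper published in 2012, Chas and Lalley \cite{CL} explained a histogram that had come out of Chas's computer experiments. On a surface with boundary, the self-intersection number of a random class of word length $n$ is approximately Gaussian, with mean $\kappa n^2$ and variance $\sigma^2n^3$. They found $\kappa$ and $\sigma^2$ as rational functions of the Euler characteristic. In 2014, Wroten \cite{W} proved the Gaussian law for closed surfaces and showed that $\sigma^2>0$. Because of the relation in the fundamental group, his Markov chain is much more complicated. It gave no values for the constants, and it left open whether they depend on the presentation.

Neither theorem measures how rare deviations larger than $n^{3/2}$ are. Related work includes that of Lalley \cite{L} on sampling by geometric length, and that of Aougab and Gaster \cite{AG} on quadratic growth in other combinatorial models. Recently Torkaman \cite{T} gave upper bounds on the number of geodesics whose self-intersection number is a small multiple of their squared length. Here we show that in Wroten's setting the problem has an exact solution.

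To state it, let $S$ be a closed orientable surface of genus $g\ge2$ and put $m=2g$. Fix any presentation of $\pi_1(S)$ by the side pairings of a $4g$-gon whose vertices are all identified. Let $F_n$ be the set of conjugacy classes of word length $n$, let $N(\alpha)$ be the self-intersection number of $\alpha$, and let $N_n$ be its value at a uniformly chosen $\alpha\in F_n$. Let $\lambda>1$ be the root of Cannon's growth polynomial
$$\lambda^m-(2m-2)(\lambda^{m-1}+\dots+\lambda)+1 .$$
Let $T_k(\cos d)=\cos kd$ and $U_k(\cos d)=\sin((k+1)d)/\sin d$ be the Chebyshev polynomials. For $a\ge a_c=\cos(\pi/2m)$, let $b$ be the largest real root of
\begin{equation}\label{ab}
U_m(b)=U_{2m-2}(a)\,U_{m-2}(b).
\end{equation}
Put $R=\sqrt{U_{m-2}(a)^2U_{m-2}(b)^2-1}$ and
\begin{equation}\label{curve}
s(a)=2\arsinh\frac{T_m(a)R}{U_{m-1}(b)},\quad \ell(a)=2\arsinh\big(T_{m-1}(a)R\big),\quad t(a)=m\big(\ell(a)-ms(a)\big).
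\end{equation}
We will see that $t(a)$ decreases from
$$t_c=2m\arcosh\cot(\pi/2m)$$
to $-\infty$. Define $\hat s:\R\to\R$ by $\hat s(t(a))=s(a)$, and $\hat s(t)=0$ for $t\ge t_c$. We prove that for every real $t$,
\begin{equation}\label{pressure}
\lim_{n\to\infty}\frac1n\log\sum_{\alpha\in F_n}e^{-tN(\alpha)/n}=\frac1t\int_0^t\hat s(v)\,dv ,
\end{equation}
where the right side means $\log\lambda$ at $t=0$. A Legendre transform then gives the growth rate of the number of classes with $N(\alpha)\approx xn^2$, for all $x$. The transition at $t_c$ corresponds to $x_c=\pi^2(g-1)/t_c^2$. These facts, together with the Gaussian law and its extension to all intermediate deviations, make up our main theorem (Theorem \ref{Main}).

Theorem \ref{variance} then evaluates Wroten's constants. With
\begin{equation}\label{letters}
\begin{gathered}
C=\frac{2m^2-2m+1}{2m(m-1)},\quad H=\frac{2m-1}{2m(m-1)},\quad W=\frac{\lambda-\lambda^{-1}}2,\quad \delta=\frac{\lambda-\lambda^{-1}}{\lambda^m-\lambda^{-m}},\\
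E=\frac1{1-m\delta},\quad D_1=m-C+\delta-mC\delta,\quad D_2=m^2-2mC+1,
\end{gathered}
\end{equation}
they are
\begin{equation}\label{constants}
\kappa=\frac{E(EHW^2-3\delta)}{6m},\qquad
\sigma^2=\frac{E^3W}{45m^2}\Big(HW^2(C-5\delta E^2D_2)+15\delta(ED_1-H)\Big).
\end{equation}
In genus two, $\kappa=(50+7\sqrt{17})/544\approx0.14497$, $\sigma^2\approx0.01588$ and $x_c\approx0.0660$. Our estimates for deviations beyond the Gaussian scale are logarithmic; we do not determine subexponential factors.

Several ideas are borrowed. Word length is treated as an intersection number, as in Erlandsson \cite{E}. The linearization of a quadratic variational problem is standard in nonlinear thermodynamic formalism \cite{BKL}, and Section \ref{max} adapts the Patterson--Sullivan construction \cite{Su}. Starr \cite{St} found Liouville's equation in the analogous problem for inversions of permutations. Liouville currents were used to produce many curves with few self-intersections by Aougab and Souto \cite{AS}. At the Gaussian scale we use the Hoeffding projection, as \cite{CL} and \cite{W} do. The principal new step is the classification in Section \ref{solve}.

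\section{The Markov Chain and Geodesic Currents}

Throughout, $K$ denotes a positive constant whose value may change.

\subsection{Walls and Currents}

Write $S=\mathbb H^2/\Gamma$, where $\Gamma$ has as fundamental domain the regular $2m$-gon $P$ with angles $\pi/m$ and center $o$. The translates of $P$ are called \emph{chambers}, and $o_c$ is the center of the chamber $c$. The inradius of a chamber is $\arcosh\cot(\pi/2m)>1$. The sides of the chambers fit together into complete geodesics, called \emph{walls}, with $m$ through each vertex. Each wall is the axis of an element of $\Gamma$, so distinct walls have no common endpoint. No three walls bound a triangle, since a chamber has area greater than $\pi$. As seen from a chamber $c$, the arc \emph{behind} a wall is the open arc of $\partial\mathbb H^2$ that the wall separates from $c$.

We write oriented geodesics as pairs $L=(\eta,\xi)$ of endpoints. A \emph{current} is a $\Gamma$-invariant Radon measure on the space of oriented geodesics. Equivalently, it is a finite invariant measure for the geodesic flow. Each conjugacy class defines a current. We use the following results of Bonahon \cite{Bo}. The intersection number extends to a continuous symmetric bilinear form $i$ on currents, which ignores orientation. Each marked hyperbolic structure $X$ on $S$ has a \emph{Liouville current} $\mathcal L_X=d\eta\,d\xi/2(\eta-\xi)^2$, written in the boundary coordinate of $X$, and $i(\mathcal L_X,\cdot)$ is length in $X$. Finally, $i(\mathcal L_X,\mathcal L_X)=2\pi^2(g-1)$.

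Let $\nu$ be the current giving mass $1/2$ to each orientation of each wall. The word distance between two chambers is the number of walls separating them, because a shortest path never crosses a wall twice \cite[Lemma 1]{W}. It follows that the class of $\gamma$ has word length $i(\gamma,\nu)$. Indeed, this is the stable length of $\gamma$, and it is the distance from $c$ to $\gamma c$ for a chamber $c$ containing a segment of the axis. Let $\mathcal C_1$ be the set of currents with $i(\mu,\nu)=1$.

For primitive $\alpha$ we have $N(\alpha)=i(\alpha,\alpha)/2$ and $N(\alpha^k)=k^2N(\alpha)+k-1$. Hence
\begin{equation}\label{Ni}
|N(\alpha)-i(\alpha,\alpha)/2|\le n\qquad(\alpha\in F_n).
\end{equation}

\subsection{The Markov Chain}

We use the coding of Bowen and Series. The endpoints of the walls meeting $P$ cut the circle into finitely many arcs, which are the states. Each arc $I$ lies behind the wall between $P$ and $e(I)P$ for some generator $e(I)$. Where there are two choices, we always take the counterclockwise one. The state $I'$ may follow $I$ if $I'\subset e(I)^{-1}I$.

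Let $\Sigma$ be the resulting two-sided Markov chain and $\tau$ its shift. For $\x\in\Sigma$ put $e_n(\x)=e(x_0)\cdots e(x_{n-1})$, extended to negative $n$ as a cocycle. A cylinder of length $k$ is a set given by prescribing $x_0,\dots,x_{k-1}$. The following facts are proved in \cite{BS,S81,S86}; see also \cite{BuS} for the first two.

\begin{enumerate}
\item[(M1)] $\Sigma$ is mixing. The path $(e_n(\x)o)_{n\in\mathbb Z}$ is a geodesic of the Cayley graph. It therefore stays uniformly close to a hyperbolic geodesic $L(\x)=(\eta(\x),\xi(\x))$.
\item[(M2)] The point $\xi(\x)$ depends only on $x_0,x_1,\dots$, and determines them with countably many exceptions. The cylinders of length $k$ map under $\xi$ to closed arcs which have disjoint interiors and cover the circle.
\item[(M3)] For all but countably many $\xi$, the paths toward $\xi$ that this rule produces from any two chambers eventually merge.
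\item[(M4)] For any hyperbolic structure on $S$, the map $L$ induces a boundedly finite-to-one factor map from a suspension of $\Sigma$ onto the geodesic flow. With finitely many exceptions on each side, primitive periodic orbits correspond bijectively to primitive conjugacy classes, and period equals word length.
\end{enumerate}

By (M4), every shift-invariant probability measure $p$ gives a current $\mu_p$. The map $p\mapsto\mu_p$ is continuous, affine and onto $\mathcal C_1$, and the measures $\mu_p$ and $L_*p$ have the same $\Gamma$-invariant null sets. By Abramov's formula, the entropy of $p$ is the hyperbolic length of $\mu_p$ times the entropy of the corresponding probability measure for the geodesic flow. We denote it by $h(\mu_p)$ and extend $h$ homogeneously to all currents. Then $h$ is affine, upper semicontinuous and unchanged by reversing orientation. Since Liouville measure has entropy one,
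\begin{equation}\label{hL}
h(\mathcal L_X)=i(\mathcal L_X,\mathcal L_X)=2\pi^2(g-1).
\end{equation}

\subsection{The Variational Problem}

Let $\mathbb J_n=\{\x:\tau^n\x=\x\}$, and let $p_\x$ be the invariant probability measure on the orbit of $\x\in\mathbb J_n$. Then $n\mu_{p_\x}$ is the class of $e_n(\x)$. For uniformly chosen $\x\in\mathbb J_n$, the measure $p_\x$ satisfies the large deviation principle with speed $n$ and rate $h_{\rm top}(\Sigma)-h(\mu_p)$; see Kifer \cite{K}.

\begin{thm}\label{variational}
For every real $t$, the limit in \eqref{pressure} exists and equals
$$\Psi(t)=\max_{\mu\in\mathcal C_1}\Big(h(\mu)-\frac t2\,i(\mu,\mu)\Big).$$
\end{thm}

Proof: Varadhan's lemma and \eqref{Ni} give this for the corresponding sum over $\mathbb J_n$. Apart from a bounded number of elements of each set, the map $\mathbb J_n\to F_n$ is onto and at most $n$-to-one. Each exceptional element contributes at most $e^{n\Psi(t)+|t|}$, because its normalized current lies in $\mathcal C_1$. This proves the upper bound for $F_n$. The lower bound holds because every fiber of the map has size at most $Kn$. $\blacksquare$

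\begin{defn}
A \emph{maximizer} at $t$ is a current $\mu\in\mathcal C_1$ attaining $\Psi(t)$. Its \emph{multiplier} is $s=h(\mu)-t\,i(\mu,\mu)$.
\end{defn}

The function $\Psi$ is convex, nonincreasing and Lipschitz. By compactness, each one-sided derivative of $\Psi$ at $t$ equals $-i(\mu,\mu)/2$ for some maximizer $\mu$. Put $\Phi(t)=t\Psi(t)$. It follows that
\begin{equation}\label{multiplier}
\text{$\Phi'(t-)$ and $\Phi'(t+)$ are multipliers of maximizers at $t$.}
\end{equation}
Our task is therefore to find the multipliers.

\section{The Self-Intersection Number and Its Maximizers}\label{max}

\subsection{Intersection Numbers as Integrals}

For an oriented geodesic $L$ and $z\in\mathbb H^2$, let $\chi_L(z)$ be the signed distance from $L$ to $z$, truncated to $[-1,1]$. On the circle, let $\chi_L$ be $\pm1$ according to the side of $L$, and $0$ at the endpoints of $L$. For a current $\beta$, or a difference of currents, define
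\begin{align*}
\Bu^\beta_\xi(z,z')&=\frac12\int\chi_L(\xi)\big(\chi_L(z')-\chi_L(z)\big)\,d\beta(L),\\
(\eta|\xi)^\beta_z&=\frac14\int\Big(1+\chi_L(\eta)\chi_L(\xi)-\chi_L(z)\big(\chi_L(\eta)+\chi_L(\xi)\big)\Big)\,d\beta(L).
\end{align*}
These are a Busemann cocycle and a Gromov product. If $L$ is at distance at least $1$ from $z$, the second integrand vanishes unless $\eta$ and $\xi$ both lie in the closed arc cut off from $z$ by $L$. So both integrands have compact support when $\eta\ne\xi$. Directly from the definitions,
\begin{equation}\label{gromov}
2(\eta|\xi)^\beta_z-2(\eta|\xi)^\beta_{z'}=\Bu^\beta_\eta(z,z')+\Bu^\beta_\xi(z,z').
\end{equation}
Put $\varphi_\beta(\x)=\Bu^\beta_{\xi(\x)}(o,e_1(\x)o)$. This is a bounded function of $x_0,x_1,\dots$, and its Birkhoff sums are $S_n\varphi_\beta(\x)=\Bu^\beta_{\xi(\x)}(o,e_n(\x)o)$.

\begin{lem}\label{potential}
{\rm(a)} We have $\int\varphi_\beta\,dp=i(\beta,\mu_p)$. If $\xi$ is the attracting fixed point of $\gamma\in\Gamma$, then $\Bu^\beta_\xi(z,\gamma z)=i(\beta,\gamma)$ for all $z$.

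{\rm(b)} The oscillation of $S_n\varphi_\beta$ on a cylinder of length $n$ is bounded independently of $n$.
\end{lem}

Proof: The geodesics meeting a ball of fixed radius have uniformly bounded $|\beta|$-mass. Hence moving $z$ or $z'$ a bounded distance changes $\Bu^\beta_\xi(z,z')$ by a bounded amount. Also, if $z'$ lies on the ray from $z$ to $\xi$, then $\Bu^\beta_\xi(z,z')$ is within a bounded amount of the mass of the geodesics crossing $[z,z']$ transversely. Apply this along $L(\x)$, integrate over $\x$, divide by $n$ and let $n\to\infty$. This proves the first formula in (a). The second follows in the same way from $\Bu^\beta_\xi(z,\gamma^nz)=n\Bu^\beta_\xi(z,\gamma z)$.

For (b), suppose $L$ contributes differently at two points of the cylinder. Then $L$ passes within distance $1$ of $[o,e_n(\x)o]$ and has an endpoint in the arc of the cylinder. By (M1) and the thinness of triangles, $L$ passes within a bounded distance of $e_n(\x)o$. $\blacksquare$

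\subsection{The Density of a Maximizer}

\begin{thm}\label{density}
Let $\mu$ be a maximizer at $t$ with multiplier $s$, and put $\beta=t\mu+s\nu$. Then $\mu$ is invariant under reversal of orientation. There is a $\Gamma$-equivariant family of finite nonatomic measures $\varrho_c$ of full support on the circle, indexed by the chambers, such that
\begin{equation}\label{conformal}
\frac{d\varrho_{c'}}{d\varrho_c}(\xi)=\exp\Bu^\beta_\xi(o_c,o_{c'}),\qquad
d\mu=\exp\big(2(\eta|\xi)^\beta_{o_c}\big)\,d\varrho_c(\eta)\,d\varrho_c(\xi).
\end{equation}
The arc of a cylinder of length $n$ has $\varrho_P$-measure comparable to $\exp(-tS_n\varphi_\mu-ns)$.
\end{thm}

Proof: Differentiating along the segment from $\mu$ to $\mu'\in\mathcal C_1$ gives $h(\mu')-t\,i(\mu,\mu')\le s$, with equality for $\mu'=\mu$. Put $\psi=t\varphi_\mu+s$. By Lemma \ref{potential}(a), every $p$ with $\mu_p=\mu$ maximizes $h(\mu_p)-\int\psi\,dp$, and the maximum is $0$.

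We use the following theorem of Barreira \cite{Ba} and Mummert \cite{M}. Suppose that $f_n$ is a function of the first $n$ symbols of a mixing Markov chain, and that $f_{n+k}-f_n-f_k\circ\tau^n$ is uniformly bounded. Then exactly one invariant probability measure maximizes the sum of its entropy and $\lim\frac1n\int f_n$. It is ergodic, and if the maximum is $0$, it gives each cylinder of length $n$ a mass comparable to $e^{f_n}$.

By Lemma \ref{potential}(b), this applies with $f_n$ the supremum of $-S_n\psi$ over the cylinder. So $p$ is unique, ergodic and of full support, and in particular its one-sided marginal $p^+$ has no atoms. Reversal preserves $h$ and $i$, so uniqueness shows that it preserves $\mu$. Thus $\mu$ gives no mass to the geodesics having a given point as either endpoint. By dominated convergence, $\Bu^\mu_\xi$ and $(\eta|\xi)^\mu$ are continuous in the boundary points, and $\psi$ is continuous.

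The Schauder--Tychonoff theorem now gives an eigenmeasure for the dual of the transfer operator of $-\psi$, with some eigenvalue $r>0$. By Lemma \ref{potential}(b), its cylinder masses are comparable to $r^{-n}e^{-S_n\psi}$. Comparing with $p^+$ shows that $r=1$ and that the eigenmeasure is equivalent to $p^+$. Let $\varrho_P$ be its image on the circle, and put $\varrho_{\gamma P}=\gamma_*\varrho_P$.

We have $\varphi_\nu(\x)=1$ unless $\xi(\x)$ is an endpoint of a wall. So the eigenmeasure equation is the first formula of \eqref{conformal} in the case where $c'$ is the chamber following $c$ on the path toward $\xi$. The general case follows from (M3) and the cocycle property.

By \eqref{gromov}, the right side of the second formula is now independent of $c$. It is therefore a current, and so a multiple of some $\mu_{p'}$. The distribution of $\xi(\x)$ under $p'$ is absolutely continuous with respect to $\varrho_P$. By (M2) and ergodicity, $p'=p$. Rescaling the measures $\varrho_c$ completes the proof. $\blacksquare$

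\section{Solving for the Maximizers}\label{solve}

The goal of this section is the following classification. Notice that it assumes no symmetry of the maximizer.

\begin{thm}\label{classification}
Let $\mu$ be a maximizer at $t\ne0$ with multiplier $s$.

{\rm(a)} If $s>0$, then $(t,s)=(t(a),s(a))$ for some $a>a_c$. Moreover, $a<1$ if $t>0$, and $a>1$ if $t<0$.

{\rm(b)} If $s=0$ and $t>0$, then $t\mu=\mathcal L_X$ for a hyperbolic structure $X$.
\end{thm}

To treat both signs of $t$ at once, let $\eps=\pm1$ be that sign. We write $\sn,\cs,\tn$ for $\sin,\cos,\tan$ when $\eps=1$, and for $\sinh,\cosh,\tanh$ when $\eps=-1$. Before proving the theorem, we collect what we need about the functions in \eqref{curve}.

\subsection{The Curve}

\begin{lem}\label{curvelemma}
{\rm(a)} The functions $b,s,\ell,t$ are real analytic on $[a_c,\infty)$. We have $s'>0$ there, $s(a_c)=0$ and $t(a_c)=t_c$.

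{\rm(b)} Let $a=\cs d$, where $d>0$, and $d<\pi/2m$ if $\eps=1$. Define $B\in(0,(m-1)d)$ by
\begin{equation}\label{Bdef}
\sn^2((m-1)d)-\sn^2B=\sn^2d\,/\,U_{m-2}(b)^2 .
\end{equation}
Then
\begin{equation}\label{sl}
e^{s(a)}=\frac{\sn(md+B)}{\sn(md-B)},\qquad e^{\ell(a)}=\frac{\sn((m-1)d+B)}{\sn((m-1)d-B)}.
\end{equation}

{\rm(c)} We have $s(1)=\log\lambda$, $t(1)=0$, and $t'<0$ on $[1,\infty)$. As $a\to\infty$, we have $s(a)=2(m-1)\log a+O(1)$ and $t(a)=-2m\log a+O(1)$.
\end{lem}

Proof: (a) The recursion $U_k/U_{k-1}=2b-U_{k-2}/U_{k-1}$ shows inductively that these ratios have positive derivative for $k\le m$ and $b>\cos(\pi/m)$. So do $U_m/U_{m-2}=2bU_{m-1}/U_{m-2}-1$ and $T_m/U_{m-1}=b-U_{m-2}/U_{m-1}$. Both $U_m/U_{m-2}$ and $U_{2m-2}$ equal $1$ at $a_c$, and $U_{2m-2}'>0$ on $[a_c,\infty)$. Hence $b$ is the only root of \eqref{ab} exceeding $\cos(\pi/m)$. It is analytic in $a$, with $b'>0$ and $b(a_c)=a_c$.

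Since $U_{m-2}(a_c)=\cot(\pi/2m)>1$, we have $R>0$, and the values at $a_c$ follow by substitution. The identities $U_m-U_{m-2}=2T_m$ and $U_{2m-2}-1=2T_mU_{m-2}$ turn \eqref{ab} into $T_m(b)=T_m(a)U_{m-2}(a)U_{m-2}(b)$. Therefore
$$\sinh\frac s2=\frac{T_m(b)}{U_{m-1}(b)}\sqrt{1-\frac1{U_{m-2}(a)^2U_{m-2}(b)^2}},$$
which has positive derivative.

(b) Put $\Pi_1=\sn d/U_{m-2}(b)$, so that $\sn B=\Pi_1R$. The numerator and denominator of the second fraction in \eqref{sl} have product $\Pi_1^2$. Those of the first have product
$$\Pi^2=\Pi_1^2+\sn d\,\sn((2m-1)d)=\Pi_1^2\big(1+U_m(b)U_{m-2}(b)\big)=\Pi_1^2U_{m-1}(b)^2 .$$
Write the two fractions as $e^{2y_1}$ and $e^{2y_2}$. The addition formulas give
\begin{gather*}
\sinh y_1=\frac{\cs(md)\sn B}{\Pi},\qquad \cosh y_1=\frac{\sn(md)\cs B}{\Pi},\\
\sinh y_2=\frac{\cs((m-1)d)\sn B}{\Pi_1},\qquad \cosh y_2=\frac{\sn((m-1)d)\cs B}{\Pi_1}.
\end{gather*}
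Comparing with \eqref{curve}, we get $y_1=s/2$ and $y_2=\ell/2$.

(c) For $a\ge1$, and also for $a$ near $1$, we have $b>1$. Write $b=\cosh\vartheta$. The last four formulas and \eqref{ab} give the following identities, which define $\rho$ and $V$ and hold at $a=1$ by continuity:
\begin{align}
e^\rho&=\frac{\tanh y_2}{\tanh y_1}=\frac{\tn(md)}{\tn((m-1)d)}=\frac{\tanh m\vartheta}{\tanh\vartheta},\label{rho}\\
e^V&=\frac{\cosh y_2}{\cosh y_1}=\frac{U_{m-1}(b)U_{m-2}(a)}{U_{m-1}(a)}=\frac{\cosh m\vartheta}{\cosh\vartheta}\cdot\frac{T_{m-1}(a)}{T_m(a)}.\label{V}
\end{align}
Write $V=V_0+J$ according to the last two factors. Put $w=\tanh y_2$ and $w_0=\tanh m\vartheta$. For fixed $\rho>0$, the quantity $e^{2V}=(1-e^{-2\rho}w^2)/(1-w^2)$ increases with $w$. So $\rho$ and $V$ determine $(y_1,y_2)$, and $V=V_0$ corresponds to $(\vartheta,m\vartheta)$.

At $a=1$ we have $J=0$, so $t(1)=0$ and $s(1)=2\vartheta$. There \eqref{ab} reads $\sinh((m+1)\vartheta)=(2m-1)\sinh((m-1)\vartheta)$, which says that $e^{2\vartheta}=\lambda$.

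Differentiating $V=\log(\cosh y_2/\cosh y_1)$ and $V+\rho=\log(\sinh y_2/\sinh y_1)$ gives
\begin{equation}\label{diff}
dy_2-e^{-\rho}dy_1=dV/w,\qquad dy_2-e^{\rho}dy_1=w\,(dV+d\rho).
\end{equation}
Now let $a\ge1$. Then $1<e^\rho\le m/(m-1)$, so $k=(m-e^\rho)/(m-e^{-\rho})$ lies in $(0,1)$. By \eqref{diff}, the form $d(y_2-my_1)$ is a positive multiple of $(1-k/w^2)\,dV+d\rho$. The same computation for the pair $(\vartheta,m\vartheta)$ shows that $(1-k/w_0^2)\,dV_0+d\rho=0$. So $t'(a)$ has the sign of
$$\Big(1-\frac k{w^2}\Big)\frac{dJ}{da}+k\Big(\frac1{w_0^2}-\frac1{w^2}\Big)\frac{dV_0}{da}.$$
Here $dJ/da<0$ by the Chebyshev recursion, $dV_0/da>0$, and $w\le w_0$ because $J\le0$. It remains to check that $w^2>k$, which is equivalent to $e^{2V}>me^{-\rho}$. Since $U_{2m-2}(a)\ge U_m(a)/U_{m-2}(a)$, we have $b\ge a$. Then \eqref{V} gives $e^{2V}\ge U_{m-2}(a)^2\ge(m-1)^2>m$, as required.

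Finally, as $a\to\infty$ we have $b\asymp a^{m-1}$ and $R\asymp a^{m(m-2)}$. Thus $e^{s/2}\asymp a^{m-1}$ and $e^{\ell/2}\asymp a^{m^2-m-1}$. $\blacksquare$

\subsection{The View from a Chamber}

For the rest of this section, $\mu$ is as in Theorem \ref{classification}, with $s\ge0$. Put $\omega=2|t|\mu$ and $G_c(\eta,\xi)=2|t|\exp(2t(\eta|\xi)^\mu_{o_c})$. The function $G_c$ is positive and continuous. By Theorem \ref{density},
\begin{equation}\label{omega}
d\omega=G_c(\eta,\xi)\,e^{2s\,n_c(\eta,\xi)}\,d\varrho_c(\eta)\,d\varrho_c(\xi),
\end{equation}
where $n_c(\eta,\xi)$ is the number of walls that have both points behind them.

A \emph{box} is a product $Q=[\eta_1,\eta_2]\times[\xi_1,\xi_2]$ of disjoint, positively oriented arcs. For a box we have
\begin{equation}\label{liouville}
\frac{G_c(\eta_2,\xi_1)\,G_c(\eta_1,\xi_2)}{G_c(\eta_1,\xi_1)\,G_c(\eta_2,\xi_2)}=e^{2\eps\omega(Q)}.
\end{equation}
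Indeed, the logarithm of the left side is $\frac t2\int(\chi_L(\eta_2)-\chi_L(\eta_1))(\chi_L(\xi_1)-\chi_L(\xi_2))\,d\mu$. Almost everywhere, the integrand is $4$ on $Q$ and its reversal, and $0$ elsewhere. Equation \eqref{liouville} is the integrated form of Liouville's equation.

Parametrize the circle by $\R/\mathbb Z$ using the visual angle at $o_c$, and lift the space of geodesics to the strip $\eta<\xi<\eta+1$. Let $\Omega_c$ be the set of pairs which do not both lie in the closure of the arc behind any one wall. This set is open, and $n_c=0$ on it. Its horizontal and vertical slices are intervals, because the points excluded as partners of a given point form a union of arcs containing that point. It contains every geodesic that meets the interior of $c$, and in particular the band $1/3\le\xi-\eta\le2/3$. So it is simply connected in the strip.

\begin{lem}\label{chamber}
Theorem \ref{classification}{\rm(b)} holds. If $s>0$, there are a number $\Theta>0$, with $\Theta<\pi$ when $\eps=1$, and a $\Gamma$-equivariant family of increasing coordinates $u_c$, with $u_c(\xi+1)=u_c(\xi)+\Theta$, such that
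\begin{equation}\label{normal}
d\omega=\frac{du_c(\eta)\,du_c(\xi)}{\cs^2\big(u_c(\xi)-u_c(\eta)-\Theta/2\big)}\quad\text{on }\Omega_c .
\end{equation}
The density $du_c/d\varrho_c$ is positive and continuous.
\end{lem}

Proof: It is enough to treat one chamber and transport the result by $\Gamma$.

\emph{Step 1: charts.} Near $(\eta_0,\xi_0)\in\Omega_c$, use the coordinates vanishing at that point which are given by
\begin{equation}\label{xy}
dx=G_c(\eta,\xi_0)\,d\varrho_c(\eta),\qquad dy=\frac{G_c(\eta_0,\xi)}{G_c(\eta_0,\xi_0)}\,d\varrho_c(\xi).
\end{equation}
By \eqref{liouville}, the density $F$ of $\omega$ satisfies $F=\exp(-2\eps\int_0^x\int_0^yF)$. By Gronwall's inequality the only continuous solution is $F=(1+\eps xy)^{-2}$.

Call a pair of continuous, locally injective functions $X(\eta)$, $Y(\xi)$ with distinct values in $\R P^1$ a \emph{chart} if, for all small boxes $Q$,
$$\frac{(X(\eta_1)-Y(\xi_1))(X(\eta_2)-Y(\xi_2))}{(X(\eta_1)-Y(\xi_2))(X(\eta_2)-Y(\xi_1))}=e^{\eps\omega(Q)} .$$
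In a chart, $d\omega=|dX\,dY|/(X-Y)^2$. Whenever $d\omega=dx\,dy/(1+\eps xy)^2$ in increasing coordinates, integration shows that $(x,-\eps/y)$ is a chart. Three points and a cross-ratio determine a fourth point, so any two charts differ locally by a single element of $PGL_2(\R)$. In particular, $X$ and $Y$ move in the same direction exactly when $\eps=1$.

Since $\Omega_c$ is simply connected with connected slices, continuation gives a global chart $X,Y:\R\to\R P^1$. The reversal $(\eta,\xi)\mapsto(\xi,\eta+1)$ preserves $\omega$ and $\Omega_c$, so $(Y(\eta+1),X(\xi))$ is also a chart. Thus for some $M\in PGL_2(\R)$, whose determinant has sign $\eps$,
$$X=MY,\qquad Y(\xi+1)=M^2Y(\xi).$$
We may assume $Y$ is increasing. Identify $\R P^1$ with $\R/\pi\mathbb Z$, and take lifts with $0<\tilde Y(\xi)-\tilde X(\eta)<\pi$ on $\Omega_c$. When $\eps=1$, these inequalities show that the lift $\tilde M$ with $\tilde X=\tilde M\tilde Y$ satisfies
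\begin{equation}\label{holonomy}
\tilde Y(\xi+1)=\tilde M^2\tilde Y(\xi)+\pi .
\end{equation}

\emph{Step 2: $\eps=-1$.} Here $\tilde X$ decreases, and $\tilde Y(\eta+\frac12)-\tilde X(\eta)$ stays in $(0,\pi)$. So $Y$ maps $\R$ injectively onto an interval with two distinct endpoints. These are fixed by $M^2\ne1$. Since $\det M<0$, we may normalize so that $Mz=-e^\Theta z$ and $Y=e^{2u_c}$, with $u_c$ increasing. This gives \eqref{normal}.

\emph{Step 3: $\eps=1$ and $s=0$.} Now Step 1 applies to the whole strip, so $0\le\tilde Y-\tilde X<\pi$. If $\tilde X(\zeta)<\tilde Y(\zeta)$, then $I\times I$ has finite mass for a small arc $I$ around $\zeta$. This is impossible, because $I\times I$ contains infinitely many disjoint $\Gamma$-translates of some box. So $\tilde X=\tilde Y$, and by \eqref{holonomy}, $Y$ is a homeomorphism from the circle to $\R P^1$. Elements of $\Gamma$ take charts to charts, so $Y$ conjugates $\Gamma$ to a group of M\"obius transformations. This group defines a hyperbolic structure on $S$, whose Liouville current is $\omega/2=t\mu$.

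\emph{Step 4: $\eps=1$ and $s>0$.} We claim that $\tilde X(\zeta)<\tilde Y(\zeta)$ for every $\zeta$. We will use this comparison principle:
\begin{quote}
If $F$ is locally integrable on $[0,x_*)\times[0,y_*)$ and $F\ge\exp(2\int_0^x\int_0^yF)$, then $x_*y_*\le1$ and $F\ge F_0=(1-xy)^{-2}$.
\end{quote}
To see it, iterate $f\mapsto\exp(2\int_0^x\int_0^yf)$ starting from $f=0$. The iterates are at most $F$. They are power series in $xy$ whose coefficients increase to those of $F_0$.

Take $(\eta_0,\xi_0)=(\zeta-\frac13,\zeta+\frac13)$, and use the coordinates \eqref{xy} with the sign of $y$ reversed. They identify $[\eta_0,\zeta)\times(\zeta,\xi_0]$ with a rectangle $[0,x_*)\times[0,y_*)$. Its two closed edges through the origin lie in $\Omega_c$, and $(x,1/y)$ is a chart along them. So the claim says that $x_*y_*<1$. By \eqref{omega} and \eqref{liouville}, the density $F$ of $\omega$ satisfies the hypothesis of the principle, so $x_*y_*\le1$.

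Suppose that $x_*y_*=1$. The point $\zeta$ lies behind some wall, so $n_c\ge1$ on a corner $x>x_1$, $y>y_1$ of the rectangle. Using $F\ge F_0$ outside that corner, we get on it
$$F(x,y)\ge e^{2s}\,\frac{F_0(x,y_1)F_0(x_1,y)}{F_0(x_1,y_1)}\exp\Big(2\int_{x_1}^x\int_{y_1}^yF\Big).$$
The factor before the exponential is a function of $x$ times a function of $y$. Absorb it by reparametrizing $x$ and $y$, and apply the principle again. This gives
$$1\ge\frac{e^{2s}}{F_0(x_1,y_1)}\int_{x_1}^{x_*}F_0(x,y_1)\,dx\int_{y_1}^{y_*}F_0(x_1,y)\,dy
=\frac{e^{2s}(x_*-x_1)(y_*-y_1)}{(1-x_*y_1)(1-x_1y_*)}=e^{2s},$$
a contradiction. The claim follows.

The range of $\tilde Y$ is all of $\R$. Otherwise, by \eqref{holonomy}, an endpoint of the range would be fixed by $\tilde M^2+\pi$. Then $\tilde M$ would have translation number $-\pi/2$, so $M$ would be elliptic of order two and $\tilde Y$ would be periodic, which is absurd. Thus $\tilde My<y<\tilde M^2y+\pi$ for all real $y$. The translation number of $\tilde M$ therefore lies in $(-\pi/2,0)$, and $M$ is elliptic. After a conjugation, $\tilde My=y-(\pi-\Theta)/2$ with $0<\Theta<\pi$. Put $u_c=\tilde Y$. Then $d\omega=d\tilde X\,d\tilde Y/\sin^2(\tilde Y-\tilde X)$ is \eqref{normal}.

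The last assertion follows by comparing \eqref{omega} and \eqref{normal} on small boxes. $\blacksquare$

\subsection{Crossing a Side}

From now on $s>0$. The next lemma shows that all sides look alike. This is where we use that all chambers have the same $\Theta$.

\begin{lem}\label{side}
Let $c$ and $c'$ be adjacent chambers, and let $I$ be the arc behind their common wall as seen from $c$. Then $I$ has $u_c$-length $A$ and $u_{c'}$-length $\Theta-A$, where $A\in(0,\Theta/2)$ is determined by
\begin{equation}\label{A}
e^s=\sn(\Theta-A)/\sn A .
\end{equation}
If a point of $I$ is at $u_c$-distance $z$ and $u_{c'}$-distance $z'$ from the initial point of $I$, then
\begin{equation}\label{zeta}
\frac{\sn z}{\sn(A-z)}=\frac{\sn z'}{\sn(\Theta-A-z')}.
\end{equation}
\end{lem}

Proof: Let $I'$ be the complementary arc. Let $A$ be the $u_c$-length of $I$, and $A'$ the $u_{c'}$-length of $I'$. Define $x$ on $I'$ and $y$ on $I$ to be $\tn$ of the signed $u_c$-distance from the midpoint of the arc. They range over $|x|<x_*=\tn\frac{\Theta-A}2$ and $|y|<y_*=\tn\frac A2$, and $x_*y_*<1$. Define $x',y',x'_*,y'_*$ in the same way from $u_{c'}$.

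The geodesics crossing the open common side from $c$ to $c'$ form a connected open subset of $\Omega_c\cap\Omega_{c'}$, which projects onto $I'$ and onto $I$. On it, \eqref{normal} gives
$$d\omega=\frac{dx\,dy}{(1+\eps xy)^2}=\frac{dx'\,dy'}{(1+\eps x'y')^2}.$$
So a single M\"obius transformation takes $x$ to $x'$ and $-\eps/y$ to $-\eps/y'$. It takes $\pm x_*$ to $\pm x'_*$ and $\pm1/y_*$ to $\pm1/y'_*$, so it is odd. It is also finite at $0$. Hence $x'=x/k$ and $y'=ky$ for some $k>0$, and $x_*y_*=x'_*y'_*$. Now $\tn\frac A2\tn\frac{\Theta-A}2$ is a strictly monotone function of $|A-\Theta/2|$. Therefore $A'=A$ or $A'=\Theta-A$.

By \eqref{conformal} and Lemma \ref{chamber}, $du_{c'}/du_c$ is a positive continuous function on the circle, multiplied by $e^s$ on $I$ and by $e^{-s}$ on $I'$. So it jumps by the factor $e^{2s}>1$ at the endpoints. If $A'=\Theta-A$, then $k=1$ and there is no jump. Hence $A'=A$. From $y'=ky$, the limit of $du_{c'}/du_c$ at an end of $I$ is $\sn(\Theta-A)/\sn A$. Likewise, the limit from within $I'$ is its reciprocal. This proves \eqref{A}. The right side of \eqref{A} is strictly decreasing in $A$, so $A$ is determined and is less than $\Theta/2$. Finally, the two sides of \eqref{zeta} are $(y_*+y)/(y_*-y)$ and $(y'_*+y')/(y'_*-y')$, which are equal. $\blacksquare$

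\subsection{Going Around the Vertex}

Fix a vertex $v$. Let $\xi_j$, for $j\in\mathbb Z/2m$, be the endpoints of the walls through $v$ in positive order. Let $c_j$ be the chamber at $v$ between the rays to $\xi_j$ and $\xi_{j+1}$, and let $I_j=(\xi_j,\xi_{j+1})$. Let $d_j$ be the $u_{c_j}$-length of $(\xi_{j+1},\xi_{j+m})$.

The arcs behind the two walls bounding $c_j$ at $v$ are $(\xi_{j+1},\xi_{j+m+1})$ and $(\xi_{j+m},\xi_j)$. Each has $u_{c_j}$-length $A$. So the points $\xi_j,\xi_{j+1},\xi_{j+m},\xi_{j+m+1}$ cut the circle into arcs of $u_{c_j}$-lengths
\begin{equation}\label{four}
\Theta-A-d_j,\qquad d_j,\qquad A-d_j,\qquad d_j .
\end{equation}
The number $d_j$ is the offset between the arcs behind two consecutive sides of $c_j$. Modulo $\Gamma$, the corners at $v$ are exactly the corners of $P$. Hence $\sum_jd_j=\Theta$.

\begin{lem}\label{opposite}
We have $d_{j+m}=d_j$.
\end{lem}

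Proof: First, $I_{j+m}\times I_j\subset\Omega_{c_j}$. Indeed, a geodesic in this product crosses every wall through $v$. If it lay in the closed half-plane behind some wall, that wall would miss $v$ and meet every wall through $v$, producing a triangle of walls.

By \eqref{normal} and \eqref{four}, $\omega(I_{j+m}\times I_j)$ is the integral of $\cs^{-2}(z-z')$ over $|z|<(A-d_j)/2$, $|z'|<(\Theta-A-d_j)/2$. This is a strictly decreasing function of $d_j$. By invariance under reversal, it does not change when $j$ is replaced by $j+m$. $\blacksquare$

Let $\zeta_j$ be the coordinate \eqref{zeta} on $(\xi_j,\xi_{j+m})$ given by the side between $c_{j-1}$ and $c_j$. In terms of the $u_{c_j}$-distance $z$ from $\xi_j$,
\begin{equation}\label{zetas}
\zeta_j=\frac{\sn z}{\sn(\Theta-A-z)},\qquad \zeta_{j+1}=\frac{\sn(z-\Theta+A+d_j)}{\sn(\Theta-d_j-z)}.
\end{equation}
The four functions of $z$ here lie in a two-dimensional space. Evaluating at $z=0$ and $z=\Theta-A$, we find that $\zeta_{j+1}$ is the image of $\zeta_j$ under the M\"obius transformation
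$$Z_j=\begin{pmatrix}z_1&-z_2\\ z_3&z_4\end{pmatrix}
=\frac1{\sqrt{\sn A\,\sn(\Theta-A)}}\begin{pmatrix}\sn d_j&-\sn(\Theta-A-d_j)\\ \sn(A-d_j)&\sn(\Theta-d_j)\end{pmatrix}.$$
Its determinant is $1$, and $z_1,\dots,z_4$ are positive. With $k_0=\sn(\Theta-2A)/\sn A>0$, we have
\begin{equation}\label{linear}
k_0z_1=z_2-e^sz_3,\qquad k_0z_4=e^sz_2-z_3 .
\end{equation}
These are identities in $d_j$, and it suffices to check them at $d_j=A$ and $d_j=\Theta-A$, using \eqref{A}.

\begin{lem}\label{vertex}
Every $d_j$ equals $d=\Theta/2m$. Put $a=\cs d$. Then $s=s(a)$, and
\begin{equation}\label{power}
Z_j^m=\begin{pmatrix}0&-e^{\ell(a)/2}\\ e^{-\ell(a)/2}&*\end{pmatrix}.
\end{equation}
\end{lem}

Proof: At the point $\xi_{j+m}$ we have $\zeta_j=\infty$, $\zeta_{j+m}=0$, and $0<\zeta_{j+k}<\infty$ for $0<k<m$. The bottom row of each matrix is positive. By induction, the lower left entry of $Z_{j+k-1}\cdots Z_j$ is positive for $1\le k\le m$, and
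$$Y_j=Z_{j+m-1}\cdots Z_j=\begin{pmatrix}0&-1/r_j\\ r_j&\theta\end{pmatrix},\qquad r_j>0 .$$
By Lemma \ref{opposite}, $Y_{j+1}Z_j=Z_jY_j$. So the trace $\theta$ is independent of $j$, and comparing first columns gives
$$z_3=z_2r_jr_{j+1},\qquad z_4r_j-z_1r_{j+1}=\theta z_3 .$$
Divide the second equation by $z_3$, and use the first together with \eqref{linear}. The result is
$$e^s\Big(r_{j+1}+\frac1{r_{j+1}}\Big)-\Big(r_j+\frac1{r_j}\Big)=k_0\theta .$$
Since $s>0$, the numbers $r_j+1/r_j$ form a periodic orbit of an affine contraction, so they are all equal. By \eqref{linear}, $r_jr_{j+1}=z_3/z_2<1$, and therefore $r_{j+1}=r_j$. Thus
\begin{equation}\label{r}
r_j^{-2}=\sn(\Theta-A-d_j)/\sn(A-d_j)
\end{equation}
is independent of $j$. The right side is strictly increasing in $d_j$, so all the $d_j$ are equal.

Write $Z$ for the common matrix and $b$ for half its trace. Then $Z^k=U_{k-1}(b)Z-U_{k-2}(b)$. The lower left entries show that $U_k(b)>0$ for $k<m$, so $b>\cos(\pi/m)$. The upper left entry of $Z^m$ vanishes, so
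$$z_1=\frac{U_{m-2}(b)}{U_{m-1}(b)},\qquad z_4=2b-z_1=\frac{U_m(b)}{U_{m-1}(b)},\qquad z_2z_3=1-z_1z_4=\frac1{U_{m-1}(b)^2}.$$
By the definition of $Z$, we also have $z_4/z_1=U_{2m-2}(a)$. So $b$ is the root specified in \eqref{ab}. Put $B=md-A$, which lies in $(0,(m-1)d)$. The equation $z_2z_3/z_1^2=U_{m-2}(b)^{-2}$ is then \eqref{Bdef}. Comparing \eqref{A} and \eqref{r} with \eqref{sl} finishes the proof. $\blacksquare$

Proof of Theorem \ref{classification}: Part (b) is in Lemma \ref{chamber}. For (a), the number $a=\cs(\Theta/2m)$ lies in the stated range, and it remains to show that $t=t(a)$.

The chambers $c_j$ and $c_{j+m-1}$ are consecutive along one side of the wall from $\xi_j$ to $\xi=\xi_{j+m}$. Consider a point just before $\xi$, at $u_{c_j}$-distance $z$ and $u_{c_{j+m-1}}$-distance $z'$ from it. By \eqref{zetas}, $\zeta_j\sim\sn(\Theta-A)/z$ and $Z^m\zeta_j\sim-z'/\sn A$ as $z\to0$. So \eqref{power} and \eqref{A} give $z'/z\to e^{\ell(a)-s}$.

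Let $\gamma$ generate the stabilizer of this wall, translating by $k$ sides toward $\xi$, and write $c=c_j$. Applying the last paragraph at $k$ successive vertices, we get
$$\frac{du_{\gamma c}}{du_c}(\xi)=e^{k(\ell(a)-s)}.$$
We compute this derivative a second way. The continuous functions $du_c/d\varrho_c$ and $du_{\gamma c}/d\varrho_{\gamma c}$ agree at the fixed point $\xi$, by equivariance. No wall separating $c$ from $\gamma c$ ends at $\xi$, so $\Bu^\beta_\xi(o_c,\gamma o_c)$ is continuous there. By \eqref{conformal} and Lemma \ref{potential}(a), the derivative is therefore $e^{i(\beta,\gamma)}$. Since $i(\nu,\gamma)=k(m-1)$, we conclude that
$$t\,i(\mu,\gamma)=k\big(\ell(a)-ms\big).$$
Sum over the $\Gamma$-orbits of walls. The numbers $i(\mu,\gamma)$ add up to $i(\mu,\nu)=1$, and the numbers $k$ add up to $m$. Hence $t=m(\ell(a)-ms(a))=t(a)$. $\blacksquare$

\section{Statistics}

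We can now give the main theorem. Put $x_{\max}=(2g-1)/4g$ and $\mathcal E(x)=\inf_t(\Psi(t)+tx)$.

\begin{thm}[Main Theorem]\label{Main}
{\rm(i)} The function $t(a)$ is a decreasing analytic diffeomorphism from $[a_c,\infty)$ onto $(-\infty,t_c]$, and \eqref{pressure} holds for all real $t$. The limit $\Psi$ is continuously differentiable, and it is real analytic except at $t_c$, where $\Psi''$ jumps. For $t\ge t_c$ it equals $\pi^2(g-1)/t$.

{\rm(ii)} The variables $N_n/n^2$ satisfy the large deviation principle with speed $n$ and rate $\log\lambda-\mathcal E$, which is infinite outside $[0,x_{\max}]$. For $0\le x_1<x_2\le x_{\max}$,
$$\lim_{n\to\infty}\frac1n\log\#\{\alpha\in F_n: x_1n^2\le N(\alpha)\le x_2n^2\}=\max_{[x_1,x_2]}\mathcal E .$$
On $[0,x_c]$ we have $\mathcal E(x)=2\pi\sqrt{(g-1)x}$. Over $(x_c,x_{\max})$, the graph of $\mathcal E$ consists of the points $\big(-\Psi'(t),\,2\Psi(t)-\hat s(t)\big)$ with $t<t_c$.

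{\rm(iii)} Let $\kappa=-\Psi'(0)$ and $\sigma^2=\Psi''(0)$. Then $(N_n-\kappa n^2)/n^{3/2}$ converges in distribution to the centered Gaussian of variance $\sigma^2$. If $0<y_n\to0$ and $ny_n^2\to\infty$, then for either sign,
$$\log\Prob\big(\pm(N_n-\kappa n^2)\ge y_nn^2\big)\sim-\frac{ny_n^2}{2\sigma^2}.$$
\end{thm}

\subsection{Large Deviations}

Proof of (i): For $t<0$, every multiplier satisfies $s\ge\Psi(t)\ge\Psi(0)>0$. By Lemma \ref{curvelemma}(c), $t(a)$ maps $(1,\infty)$ bijectively onto $(-\infty,0)$. So \eqref{multiplier} and Theorem \ref{classification} give $\Phi'(t(a))=s(a)$ for $a>1$. Letting $a\to1$ shows that $\Psi(0)=\log\lambda$.

Now let $t>0$. Since $\Phi'=\Psi+t\Psi'$ and $\Psi$ is convex and Lipschitz,
\begin{equation}\label{jumps}
\Phi'(t-)\le\Phi'(t+),\qquad \Phi'(t_2-)-\Phi'(t_1+)\ge-K(t_2-t_1)\quad(0<t_1<t_2).
\end{equation}
Also $\Phi'(t+)\to s(1)$ as $t\to0$. By Theorem \ref{classification}, $\Phi'(t+)\le0$ once $t$ exceeds the maximum of $t(a)$ on $[a_c,1]$. So for $a_c<a<1$, the number
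$$t_a=\inf\{t>0:\Phi'(t+)\le s(a)\}$$
is positive and finite. It satisfies $\Phi'(t_a+)\le s(a)\le\Phi'(t_a-)$, so $\Phi'(t_a)=s(a)$ by \eqref{jumps}. Since $s(a)$ is injective, Theorem \ref{classification} forces $t_a=t(a)$. By construction $t_a$ is nonincreasing in $a$. The second inequality in \eqref{jumps} now gives $-Kt'(a)\ge s'(a)>0$, which extends by continuity to $[a_c,1]$. This proves the assertion about $t(a)$, and shows that $\Phi'=\hat s$ on $(-\infty,t_c)$.

In particular, $\Phi'(t_c-)=0$. By \eqref{multiplier} and Theorem \ref{classification}(b), some $\mathcal L_X/t_c$ is a maximizer at $t_c$. So $i(\mathcal L_X,\nu)=t_c$, and \eqref{hL} gives $\Phi(t_c)=\pi^2(g-1)$. For $t>t_c$ no multiplier is positive, so $\Phi(t)\le\pi^2(g-1)$.

On the other hand, the length of $\nu$ is a continuous and unbounded function on Teichm\"uller space, which is connected. So each $t>t_c$ equals $i(\mathcal L_{X'},\nu)$ for some $X'$. Testing with $\mathcal L_{X'}/t\in\mathcal C_1$ gives $\Phi(t)\ge\pi^2(g-1)$. This proves \eqref{pressure}. Finally, $\hat s$ is continuous, it is analytic away from $t_c$, and its left derivative at $t_c$ is $s'(a_c)/t'(a_c)\ne0$. $\blacksquare$

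Proof of (ii): Since $\Psi$ is finite and differentiable on $\R$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle. We have $-\Psi'(t_c)=x_c$, and $-\Psi'(t)\to0$ as $t\to\infty$. As $t\to-\infty$, Lemma \ref{curvelemma}(c) gives $\hat s(t)\sim(m-1)|t|/m$, so $-\Psi'(t)\to x_{\max}$. The remaining statements follow by taking the Legendre transform, using $t\Psi'=\hat s-\Psi$. $\blacksquare$

\subsection{Gaussian and Moderate Deviations}

Let $p_0$ be the Parry measure on $\Sigma$, so that $\mu_0=\mu_{p_0}$ is the maximizer at $t=0$. Then $i(\mu_0,\mu_0)=2\kappa$. By Theorem \ref{density}, within a fixed compact set, the geodesics with an endpoint in the arc of a given cylinder of length $k$ have $\mu_0$-mass $O(\lambda^{-k})$. So $\varphi_0=\varphi_{\mu_0}$ is H\"older continuous. It plays the role of the Hoeffding projection.

Choose $\x\in\mathbb J_n$ uniformly, and let $\alpha$ be its class. Put $q=p_\x-p_0$ and $\mu_q=\mu_{p_\x}-\mu_0$. By bilinearity and Lemma \ref{potential}(a),
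\begin{equation}\label{hoeffding}
\tfrac12i(\alpha,\alpha)-\kappa n^2=n\big(S_n\varphi_0(\x)-2\kappa n\big)+\tfrac12n^2\,i(\mu_q,\mu_q).
\end{equation}
We first show that the last term is negligible at every scale in question.

\begin{lem}\label{remainder}
Suppose $0<y_n\to0$ and $ny_n^2\ge1$. For every $\epsilon>0$,
$$\frac1{ny_n^2}\log\Prob\big(|i(\mu_q,\mu_q)|>\epsilon y_n\big)\longrightarrow-\infty .$$
\end{lem}

Proof: Write $y=y_n$, and let $k_1=O(\log n)$ be the least integer with $\lambda^{-k_1}\le y^2$. Let $\Delta_j$ be the maximum of $|q(\mathcal Z)|$ over cylinders $\mathcal Z$ of length $j$, and put $\Xi_k=\Delta_k+\dots+\Delta_{k_1}+y^2$. By Lemma \ref{potential}(a) and Fubini's theorem,
$$i(\mu_q,\mu_q)=\frac12\sum_e\int\big(\chi_L(eo)-\chi_L(o)\big)f_e(L)\,d\mu_q(L),\qquad
f_e(L)=\int_{\{e_1=e\}}\chi_L\circ\xi\;dq ,$$
where $e$ runs over the generators. The outer integral is over a fixed compact set, on which $|\mu_q|$ has bounded mass.

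Suppose an arc $I$ meets a bounded number of the arcs of cylinders of length $k$. By (M2), the set $\{e_1=e,\ \xi\in I\}$ is a disjoint union of boundedly many cylinders of each length from $k$ to $k_1$, together with subsets of boundedly many cylinders of length $k_1$. So its $q$-measure is at most $K\Xi_k$ in absolute value. It follows that $|f_e|\le K\Xi_1$, and that $f_e$ oscillates by at most $K\Xi_k$ on sets whose diameter is small in terms of $k$. Using a finite continuous partition of unity with such supports, we obtain
\begin{equation}\label{split}
|i(\mu_q,\mu_q)|\le K\Xi_k+K\Xi_1\,\varpi_k(p_\x).
\end{equation}
Here $K$ is independent of $k$, and $\varpi_k$ is a finite sum of absolute values of $\mu_q$-integrals of fixed continuous functions with compact support. Thus $\varpi_k$ is continuous and vanishes at $p_0$. By the large deviation principle for $p_\x$, it exceeds any fixed positive number with probability exponentially small in $n$.

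To bound $\Xi_k$ we use Bernstein's inequality for Markov chains \cite[Proposition 3.4 and Theorem 3.4]{P}. For a stationary finite chain with mixing time $O(j)$, where $j\le n$, the frequency in $n$ steps of a set of measure $v$ differs from $v$ by more than $z$ with probability at most $2\exp(-nz^2/(Kj(v+z)))$.

Apply this to the chain of $j$-blocks under $p_0$. The law of $x_0\dots x_{n-1}$ has bounded density with respect to $p_0$, and wrapping around changes a frequency by at most $j/n$. So for $z\ge2j/n$,
$$\Prob(\Delta_j>z)\le K\lambda^j\exp\Big(-\frac{nz^2}{Kj(\lambda^{-j}+z)}\Big).$$
Fix $r>0$ and take $z=ry/j^2$, which is allowed for all $j\le k_1$ when $n$ is large. Since $y\le K\lambda^{-j/2}$ for these $j$,
$$\Prob(\Xi_k>3ry)\le K\sum_{j\ge k}\lambda^j\exp\Big(-ny^2\,\frac{\min(r,r^2)\lambda^{j/2}}{Kj^5}\Big).$$
Let $\Lambda$ be arbitrarily large. The right side is at most $e^{-\Lambda ny^2}$ for $k=1$ and some large $r=r_1$. The same is true for $r=\epsilon$ and some large $k$. Outside these two events and the event $\varpi_k>\epsilon/r_1$, the bound \eqref{split} is at most $6K\epsilon y$. Since $ny^2=o(n)$ and $\epsilon$ is arbitrary, the lemma follows. $\blacksquare$

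Proof of Theorem \ref{Main}(iii): We use the following standard facts about a H\"older function on a mixing Markov chain \cite[Chapters 4 and 5]{PP}. Uniformly for real $z$ near $0$,
$$\sum_{\x\in\mathbb J_n}e^{zS_n\varphi_0(\x)}=(1+o(1))\,e^{n\mathcal P(z)},$$
where $\mathcal P$ is analytic, $\mathcal P'(0)=\int\varphi_0\,dp_0=2\kappa$, and $v=\mathcal P''(0)\ge0$. Taking $z$ of order $n^{-1/2}$ gives the central limit theorem for $S_n\varphi_0$ with variance $v$. Taking $z$ of order $y_n$, the G\"artner--Ellis theorem gives the large deviation principle for $(S_n\varphi_0-2\kappa n)/(ny_n)$, with speed $ny_n^2$ and rate $x^2/2v$. If $v=0$, the rate is infinite for $x\ne0$.

By (M4), the law of $\alpha$ is exponentially close in total variation to the uniform measure on $F_n$, since only $O(n\lambda^{n/2})$ elements are nonprimitive or exceptional. So \eqref{Ni}, \eqref{hoeffding} and Lemma \ref{remainder} prove (iii) with $v$ in place of $\sigma^2$.

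It remains to identify $v$. Theorem \ref{variance} below, whose proof uses only part (i), shows that $\Psi''(0)>0$. So the rate in (ii) at $\kappa+y$ is asymptotic to $y^2/2\Psi''(0)$ as $y\to0$. If $y_n\to0$ slowly enough, (ii) therefore gives
$$\log\Prob(N_n-\kappa n^2\ge y_nn^2)\sim-ny_n^2/2\Psi''(0).$$
Comparing the two estimates, $v=\Psi''(0)$. $\blacksquare$

\section{The Values of the Mean and Variance}

\begin{thm}\label{variance}
The constants $\kappa=-\Psi'(0)$ and $\sigma^2=\Psi''(0)$ are given by \eqref{constants}, and $\sigma^2>0$.
\end{thm}

Proof: By \eqref{pressure}, $\kappa=-\hat s'(0)/2$ and $\sigma^2=\hat s''(0)/3$. We expand the curve near $a=1$ in the parameter $J=\log(T_{m-1}(a)/T_m(a))$ from the proof of Lemma \ref{curvelemma}. Recall that $s=2y_1$ and $t=2m(y_2-my_1)$.

Regard $\vartheta$ as a function of $\rho$ by \eqref{rho}. Put
$$C=\cosh\rho,\qquad H=\sinh\rho,\qquad W=\sinh2\vartheta,\qquad\delta=\sinh2\vartheta/\sinh2m\vartheta,$$
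and define $E,D_1,D_2$ from these as in \eqref{letters}. At $a=1$ we have $\rho=\rho_0=\log\frac m{m-1}$, and all these functions take the values in \eqref{letters}. The equation $\tanh m\vartheta=e^\rho\tanh\vartheta$ gives
$$H\cosh2\vartheta=C-\delta,\qquad H\cosh2m\vartheta=\delta^{-1}-C,\qquad H^2W^2=1-2C\delta+\delta^2 .$$
Differentiating it, and using $mC-1-mED_1=-ED_2$ for the fourth formula below, we find
\begin{gather*}
\frac{d\vartheta}{d\rho}=-\frac{EW}2,\qquad \frac{d\log W}{d\rho}=-\frac{E(C-\delta)}H,\qquad\frac{d\log\delta}{d\rho}=\frac{ED_1}H,\\
\frac d{d\rho}\log(EHW)=\frac{\delta E^2D_2}H,\qquad\frac d{d\rho}\log\frac\delta{HW}=\frac{E(m-C)}H .
\end{gather*}

At fixed $\rho$, \eqref{diff} gives $\partial y_1/\partial V=1/(H\sinh2y_2)$ and $\partial y_2/\partial V=1/(H\sinh2y_1)$. Expanding about $V=V_0$, where $(y_1,y_2)=(\vartheta,m\vartheta)$, we get
$$y_1=\vartheta+\frac{\delta J}{HW}-\frac{\delta(1-C\delta)J^2}{(HW)^3}+O(J^3),\qquad
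\frac t{2m}=\frac J{EHW}+\frac{\delta D_1J^2}{(HW)^3}+O(J^3).$$
The coefficients here still depend on $\rho$. From now on, all letters denote their values at $\rho_0$.

The series $-\log\cos z=z^2/2+z^4/12+\cdots$ and $\log(\tan z/z)=z^2/3+7z^4/90+\cdots$, evaluated at $z=md$ and $z=(m-1)d$, give
$$\rho=\rho_0+\frac23J+\frac{4C}{45H}J^2+O(J^3).$$
Substituting this, we obtain
$$\frac{EHW}{2m}\,t=J+A_2J^2+O(J^3),\qquad \frac{s-\log\lambda}2=B_1J+B_2J^2+O(J^3),$$
where
\begin{gather*}
A_2=\frac{\delta ED_1}{(HW)^2}-\frac{2\delta E^2D_2}{3H},\qquad B_1=\frac\delta{HW}-\frac{EW}3,\\
B_2=\frac{EW}H\Big(\frac C{15}-\frac{\delta E^2D_2}9\Big)+\frac{2\delta E(m-C)}{3H^2W}-\frac{\delta(1-C\delta)}{(HW)^3}.
\end{gather*}
Hence $\kappa=-B_1EHW/2m$ and $\sigma^2=(B_2-A_2B_1)(EHW)^2/3m^2$. The identities $(m-C)/E+\delta D_2=D_1$ and $1-C\delta+\delta ED_1=EH^2W^2$ give
$$B_2-A_2B_1=\frac{EW}H\Big(\frac C{15}-\frac{\delta E^2D_2}3\Big)+\frac{\delta E(ED_1-H)}{H^2W},$$
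and \eqref{constants} follows.

For positivity, the equation for $\lambda$ gives $\lambda>2m-2$. So $\delta<\lambda^{1-m}<(2m-2)^{-3}$. Since $m\ge4$, this yields $m^2\delta<2/27$ and $1<E<54/53$. As $D_2<m^2$, we get $5\delta E^2D_2<1<C$. Also $ED_1>2>H$. So both terms of $\sigma^2$ are positive. $\blacksquare$

The number $\delta$ measures the effect of the relation. If we formally put $\delta=0$ and replace $\lambda$ by $2m-1$, the growth rate of the free group of rank $m$, then \eqref{constants} becomes
$$\kappa=\frac{m-1}{3(2m-1)},\qquad\sigma^2=\frac{2(m-1)(2m^2-2m+1)}{45m(2m-1)^2}.$$
These are the constants of Chas and Lalley \cite{CL} for Euler characteristic $1-m$.

\end{document}
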